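\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\eh}{\widehat e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator*{\Res}{Res}
\title[Mirror symmetry without a torus action]{All-genus mirror symmetry for local surfaces without a volume-preserving torus action}
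\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $X$ be the canonical bundle of a del Pezzo orbifold $S$. We prove that if $S$ has, in genus zero, a Landau--Ginzburg mirror $W$ on a log Calabi--Yau surface, then topological recursion on the curve $1+W=0$ computes the closed Gromov--Witten invariants of $X$ in every genus. The curve may have any genus, and no torus action on $S$ is used. When $W$ has $\dim H^*_{\rm CR}(S)$ critical points with distinct values, the hypothesis reduces to the equality of one quantum period with one classical period. We verify the hypothesis for all quotients of toric del Pezzo orbifolds by rotations of order two or three. This proves remodeling for crepant partial resolutions of the trihedral singularities $\C^3/G$ with $G$ containing the center of $SL_3$. For nonabelian $G$, these threefolds admit no volume-preserving torus action.
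\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a del Pezzo orbifold, that is, a smooth projective Deligne--Mumford surface with trivial generic stabilizer and ample anticanonical class. We study the Calabi--Yau threefold
\[
 X=\operatorname{Tot}(K_S).
\]
A finite group $G\subset SL_3(\C)$ containing the center $\Z_3$ gives the example $S=[\PP^2/(G/\Z_3)]$. In that case $X$ is a crepant partial resolution of $\C^3/G$.

Bouchard--Klemm--Mari\~no--Pasquetti \cite{BKMP} conjectured that the recursion of Eynard--Orantin \cite{EO} computes the Gromov--Witten theory of a toric Calabi--Yau threefold from its mirror curve. This is now a theorem of Eynard--Orantin \cite{EOBKMP} and Fang--Liu--Zong \cite{FLZ}. Fang--Lan--Ma \cite{FLM} and Fang--Lan \cite{FL} extended it beyond toric geometry, to a binary dihedral surface quotient times a line and to its resolution. Brini--Ma \cite{BM} proved the corresponding crepant resolution conjecture.

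These remodeling theorems rest on a torus action that preserves the volume form. The weights select a function $x$ on the mirror curve, and the ramification points of $x$ are matched with the idempotents of equivariant quantum cohomology. If $G$ acts irreducibly on $\C^3$, Schur's lemma rules out such an action. Mirror curves are nevertheless expected to govern non-toric local surfaces; see for instance \cite{Sakai}.

We replace the torus action by a genus-zero statement about $S$. Put $H=H^*_{\rm CR}(S;\C)$, and let $H^{<1}$ and $H^{\le1}$ be its parts of complex degree less than one and at most one. A function $W$ on a log Calabi--Yau surface is a \emph{mirror} of $(S,\tau)$ if the regularized quantum connection at $\tau\in H$ is the Gauss--Manin connection of the curves $W=\lambda$, with idempotents corresponding to vanishing cycles (Definition~\ref{def:mirror}). Each $b\in H^{<1}$ then gives a holomorphic form $\theta_b$ on these curves. Let $\sigma(\tau)$ be the mirror map of $X$. Our main result consists of Theorem~\ref{thm:main} and Proposition~\ref{prop:period}.

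\begin{introtheorem}
Let $W$ be a mirror of $(S,\tau)$, and let $\omega_{g,n}$ be the recursion differentials of the curve $1+W=0$ in the large-radius polarization. Near the large-radius limit, for $n>0$, $2g-2+n>0$, and $b_1,\ldots,b_n\in H^{<1}$,
\begin{equation}\label{eq:main}
 \langle\!\langle\partial_{b_1}\sigma,\ldots,\partial_{b_n}\sigma\rangle\!\rangle^X_g(\sigma(\tau))
 =\sum\Res_{p_1}\cdots\Res_{p_n}\ \omega_{g,n}(p_1,\ldots,p_n)\prod_{j=1}^n\int^{p_j}\theta_{b_j},
\end{equation}
where each residue runs over the ramification points. The function $W$ is a mirror whenever $\tau\in H^{\le1}$, $W$ has $\dim H$ critical points with distinct values, and its classical period equals the regularized quantum period of $(S,\tau)$.
\end{introtheorem}

The right side of \eqref{eq:main} is the $n$th derivative of the recursion free energy in the $A$-periods. The classes $\partial_b\sigma$ span the compactly supported part of $H^2_{\rm CR}(X)$. If mirrors exist over an open subset of $H^{\le1}$, formula \eqref{eq:main} therefore gives every invariant of $X$ of nonzero degree, and every stable degree-zero invariant with a compactly supported insertion.

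The equality of periods is the usual form of mirror symmetry for del Pezzo orbifolds \cite{ACC}; see \cite{OP,Mandel,Johnston} for known cases. For toric $S$ the theorem gives a new proof of the closed sector of \cite{FLZ}. Our second result, Theorem~\ref{thm:quotient}, constructs mirrors for an infinite non-toric class.

\begin{introtheorem}
Let $P$ be a lattice polygon invariant under a rotation $\varrho\in SL_2(\Z)$ of order two or three. Let $S_P$ be the toric del Pezzo orbifold whose stacky fan is generated by the vertices of $P$. Then $S=[S_P/\langle\varrho\rangle]$ has mirrors on smoothings of $(\C^*)^2/\langle\varrho\rangle$, and \eqref{eq:main} holds for very general $\tau$ in a nonempty open subset of $H^{\le1}$.
\end{introtheorem}

A \emph{trihedral} group $G\subset SL_3(\C)$ is a finite group generated by diagonal matrices and a cyclic permutation of the coordinates. Those containing the center correspond to triangles $P$ with $\varrho$ of order three. For $G=\Delta(27k^2)$, the mirror curves have genus $1+3k(k-1)/2$. We do not claim that every del Pezzo orbifold has a mirror in our sense, and we do not treat open invariants or descendants.

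The proof does not match graphs. We write the theory of $X$ as a graph sum over the critical points of $W$, while the recursion is a graph sum over the ramification points of one fiber. Both are functions on the $\lambda$-line. They transform in the same way under a change of polarization, have the same poles at the critical values, and vanish at infinity. Liouville's theorem then identifies them.

This strategy makes rigorous, along one pencil, the direct integration of the holomorphic anomaly equation \cite{ABK,EMO,HKR}. Coates--Iritani \cite{CI} developed changes of polarization for local $\PP^2$. The genus-zero relation between $K_S$ and the regularized quantum connection is due to Iritani--Mann--Mignon \cite{IMM}, and the use of period vectors in Givental's formula follows Milanov \cite{Milanov}. The conifold gap was proved for local $\PP^2$ by Brini \cite{Brini} and for toric mirror curves by Chen--Chen--Fang--Zong \cite{FCCZ,CCFZ}. The idea of deriving it from the $x$--$y$ swap appears in \cite{XY}. We prove the version with insertions that we need.

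\subsection*{AI usage}
The mathematics and the text of this paper were produced by an AI system.

\section{The local theory of a del Pezzo orbifold}\label{sec:amodel}
Let $\eta$ be the Poincar\'e pairing on $H$, and let $\deg\in[0,2]$ be the complex Chen--Ruan degree. Put $\mu=\deg-1$, $c_1=c_1(S)$, and
\[
 H'=\mu H=H^{<1}\oplus H^{>1}.
\]
Write $\tau=\tau_2+\sum_at_a\phi_a$, where $\tau_2\in H^2(S)$ and the $\phi_a$ form a homogeneous basis of a complement. We give $q^\beta=e^{\tau_2\cdot\beta}$ the weight $c_1\cdot\beta$, and $t_a$ the weight $1-\deg\phi_a$. The Euler field is $E=c_1+\sum_a(1-\deg\phi_a)t_a\phi_a$. Its flow $\tau\mapsto\tau_s$ at time $\log s$ multiplies a monomial of weight $k$ by $s^k$. On $H^{\le1}$ all weights are nonnegative, and $s\to0$ is the large-radius limit.

On $H^{\le1}$, each derivative of order at least three of the genus-zero potential is a polynomial in the variables of positive weight. Its coefficients are power series in the variables of weight zero. We only use points at which these series and the resulting Taylor series converge, together with nearby points of $H$.

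\subsection{Period vectors}
Put $U=E\star_\tau$. The \emph{regularized quantum connection} on the trivial bundle $H$ over the $\lambda$-line is
\[
 \nabla=\partial_\lambda+\mu(\lambda-U)^{-1}.
\]
Its flat functionals are $\eta(\,\cdot\,,I)$, where
\begin{equation}\label{eq:ode}
 (\lambda-U)\,I'(\lambda)=-\mu I(\lambda).
\end{equation}
The connection preserves $H'$ and the symplectic form $\langle b,c\rangle=\eta(b,\mu^{-1}c)$ on $H'$.

Suppose that $\star_\tau$ is semisimple, with normalized idempotents $\eh_1,\ldots,\eh_N$ and canonical coordinates $u_1,\ldots,u_N$. The $u_i$ need not be distinct. Since $\eta(\eh_i,\mu\eh_j)=0$ whenever $u_i=u_j$, the residues of $\nabla$ are nilpotent. Equation \eqref{eq:ode} has a unique solution $I_i$ holomorphic at $u_i$ with $I_i(u_i)=\eh_i$. Set
\[
 I_{i,b}=\eta(b,I_i),\qquad a_i(\lambda)=\int_{u_i}^\lambda I_{i,1}.
\]
Note that $a_i'(u_i)\ne0$. For $b,c\in H'$,
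\begin{equation}\label{eq:res-a}
 \langle b,\nabla c\rangle=\eta\bigl(b,(\lambda-U)^{-1}c\bigr)
 =\sum_i\frac{I_{i,b}(u_i)\,I_{i,c}(u_i)}{\lambda-u_i}.
\end{equation}
The Taylor recursion of \eqref{eq:ode} is the homogeneity recursion for the $R$-matrix \cite{Givental,Teleman}. Thus the $i$th component of $R^{-1}(z)b$ is $\sum_kI_{i,b}^{(k)}(u_i)z^k$. The vectors $I_i$ are holomorphic in $\tau$ and satisfy $\partial_bI_i=-b\star I_i'$, also where canonical coordinates coalesce \cite{Guzzetti}.

\subsection{The large-radius polarization}
A \emph{polarization} is a Lagrangian complement $L$ to $H^{<1}$ in $H'$. We write $\pi_L:H'\to H^{<1}$ for the projection along $L$.

Let $\tau\in H^{\le1}$. Let $\sS=e^{-\tau/z}+\cdots$ be the inverse of Givental's $S$-operator, so that $z\partial_b\sS=-\sS\circ(b\,\star)$. For homogeneous $b$ and $\phi$, the coefficient of $\phi z^{-l}$ in $\sS b$ has weight $l+\deg b-\deg\phi$. Equivalently,
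\begin{equation}\label{eq:homog}
 (z\partial_z+\mu+c_1/z)\,\sS=\sS\,(\mu+U/z).
\end{equation}
Put $\widetilde1=1-c_1$, put $\widetilde\phi=\phi$ for $0<\deg\phi\le1$, and put $\widetilde\phi=0$ for $\deg\phi>1$. Define
\[
 \mathfrak p_\lambda(\phi z^{-l})=\partial_\lambda^l(-\lambda)^{\deg\phi-1}\,\widetilde\phi,\qquad
 p_\lambda(b)=\mathfrak p_\lambda(\sS b),\qquad
 \sigma(\tau)=\mathfrak p_{-1}(z-z\sS1).
\]
Then $\partial_b\sigma=p_{-1}(b)$ for $b\in H^{\le1}$. The \emph{regularized quantum period} $\varpi(\lambda)=\lambda^{-1}+\cdots$ is the coefficient of $\widetilde1$ in $-p_\lambda(1)$.

The map $\mathfrak p_\lambda$ turns $z\partial_z+\mu$ into $\lambda\partial_\lambda$ and $z^{-1}$ into $\partial_\lambda$, and it kills the image of $c_1/z$. Hence \eqref{eq:homog} gives $\partial_\lambda p_\lambda(b)=p_\lambda(\nabla b)$. The components of $p_\lambda$ are therefore flat functionals, and they converge for large $|\lambda|$. Counting weights gives
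\begin{equation}\label{eq:p-limit}
 p_\lambda(b)=(-\lambda)^{\deg b-1}\bigl(\widetilde b+o(1)\bigr).
\end{equation}

Set $L_\infty=\ker p_\lambda$. By \eqref{eq:p-limit}, it is a complement to $H^{\le1}$ in $H$. For $\deg\phi=1$, the coefficient of $\widetilde\phi$ in $p_\lambda(b)$ is the coefficient of $\phi$ in $b$, so $L_\infty\subset H'$. The other components of $p_\lambda$ come from solutions of \eqref{eq:ode} that tend to zero at infinity. The constant pairing $\eta(\mu I,J)$ vanishes on such solutions. Thus $L_\infty$ is a polarization, which we call the \emph{large-radius polarization}.

\subsection{A graph sum with Hodge vertices}
Fix $\lambda_0\ne u_1,\ldots,u_N$, and put $\ell=\log(\lambda-\lambda_0)$. For a germ $f$ at $u_i$, let
\[
 \widehat f(z)=\sum_{k\ge0}(\partial_\ell^kf)(u_i)\,z^k.
\]
Write $\widehat a_i(z)=v_iz-T_i(z)$ with $T_i=O(z^2)$. With $\mathbb E$ the Hodge bundle, define the vertex
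\begin{equation}\label{eq:vertex}
 \langle f_1,\ldots,f_n\rangle_g^i=\sum_{m\ge0}\frac{v_i^{2-2g-n-m}}{m!}
 \int_{\M_{g,n+m}}c(\mathbb E^\vee)\prod_{j\le n}\widehat f_j(\psi_j)\prod_{j>n}T_i(\psi_j).
\end{equation}
For a polarization $L$, define the edge
\begin{equation}\label{eq:edge}
 K^L_{ij}(\lambda,\lambda')=\frac{\lambda'-\lambda_0}{\lambda-\lambda'}\,\eta\bigl(\mu I_i(\lambda),I_j(\lambda')\bigr)
 -\eta\bigl(I_i(\lambda),\pi_L\mu I_j(\lambda')\bigr).
\end{equation}
It is holomorphic at $(u_i,u_j)$, since the constant $\eta(\mu I_i(\lambda),I_j(\lambda))$ is zero when $u_i=u_j$. It is symmetric, since $L$ and $H^{<1}$ are Lagrangian.

Let $\cA^L_{g,n}(b_1,\ldots,b_n)$ be the sum over connected stable graphs of genus $g$ with $n$ legs and with vertices labeled by $\{1,\ldots,N\}$. Each graph has weight $|\mathrm{Aut}|^{-1}$, vertices \eqref{eq:vertex}, edges \eqref{eq:edge}, and legs $I_{i,b_j}$. The substitution $(\tau,\lambda_0)\mapsto(\tau_s,s\lambda_0)$, with $L$ transported by the grading, multiplies this sum by $\prod_js^{\deg b_j-1}$.

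We make $X$ equivariant for the scaling of its fibers, and set the weight equal to one. This action does not preserve the volume form. The classes $\widetilde\phi$ with $\deg\phi<1$ are the zero section and the compact twisted sectors of age one. Let $\langle\!\langle\cdots\rangle\!\rangle^X_g(\sigma)$ denote the derivatives at $\sigma$ of the genus-$g$ potential.

\begin{proposition}\label{prop:graph}
Let $\tau\in H^{\le1}$ be semisimple, and take $\lambda_0=-1$. For $n>0$, $2g-2+n>0$, and $b_j\in H^{\le1}$,
\[
 \langle\!\langle\partial_{b_1}\sigma,\ldots,\partial_{b_n}\sigma\rangle\!\rangle^X_g(\sigma(\tau))
 =\cA^{L_\infty}_{g,n}(b_1,\ldots,b_n)
\]
as series ordered by weight. These series converge at $\tau_s$ for small $s$.
\end{proposition}
\begin{proof}
We work first with formal $\tau$, over an algebraic closure of the field of formal series. The resulting formula expresses the left side through genus-zero data and gives its value at $\tau$.

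Twist the theory of $S$ by $R\pi_*f^*K_S$, using the multiplicative class equal to $(1+\epsilon c)^{-1}$ on a line bundle with Chern class $c$. At $\epsilon=1$ this is the theory of $X$. By homogeneity, $\epsilon$ only records weight. In the graph sum it corresponds to taking $\lambda_0=-1/\epsilon$, $\ell=\epsilon^{-1}\log(1+\epsilon\lambda)$, and the Hodge class $\sum_k\epsilon^kc_k(\mathbb E^\vee)$. We compare the expansions in $\epsilon$.

\emph{Quantum Riemann--Roch.}
Let $\mathsf m(y)\in\mathbb Q[y][[\epsilon z]]$ be the Stirling expansion of $\Gamma(h+y)/(\Gamma(h)h^y)$, where $h=1/(\epsilon z)$. It satisfies $\mathsf m(0)=1$ and $\mathsf m(y+1)=(1+\epsilon zy)\mathsf m(y)$. The age $\mathsf f$ of $K_S$ on a sector is the fractional part of $-\deg$. By \cite{CG,Tseng}, in the form of \cite{CCIT09}, the twisted descendant potential is obtained from that of $S$ by quantizing
\[
 \Delta=\Delta_0\,\mathsf m(\mathsf f-c_1/z)^{-1}.
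\]
Here $\Delta_0$ is the scalar series that turns the theory of a point into the Hodge theory.

The substitution $\lambda\mapsto\ell(\lambda)$ is the time-one flow of a vector field $\mathsf v(\lambda)\partial_\lambda$ with $\mathsf v\in\epsilon\C[\lambda][[\epsilon]]$. Let $\tau'$ be the image of $\tau$ under the time-one flow of $\mathsf v(U)1$. Its canonical coordinates are $\ell(u_i)$. The operator $\Delta$ maps tangent spaces of the Givental cone to tangent spaces of the twisted cone. Thus
\[
 \Delta\,\sS_{\tau'}=\sS^X_{\sigma'}\,\sR
\]
for some $\sigma'$ and some power series $\sR(z)$. By the ancestor--descendant formula \cite{Givental,CG}, the action of $\sR$ takes the ancestors of $S$ at $\tau'$ to those of $X$ at $\sigma'$. Teleman's theorem \cite{Teleman} for $S$ now expresses the latter as a graph sum with Hodge vertices and inverse $R$-matrix
\[
 \rho=\Delta_0\,R_{\tau'}^{-1}\,\sR^{-1}.
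\]

\emph{A Mellin transform.}
Let $f=bz^{-k}$ with $1-\deg b+k\ge0$. Let $\mathsf M=\mathsf m(E+1-\deg b+k)$, a differential operator in $\tau$. Put $\Phi(f)=\Delta_0^{-1}\Delta\,\mathsf M(\sS f)$, and extend $\Phi$ linearly. On a term $\phi z^{-l}$ of $\sS f$, the argument of $\mathsf m$ acts by $d-c_1/z$, where $d=1+l-\deg\phi\ge0$. Thus $\Phi(f)$ is obtained from $\sS f$ by multiplying that term by
\begin{equation}\label{eq:factor}
 \prod_{0\le e<d,\ e\equiv d\bmod\Z}\bigl(1+\epsilon(ez-c_1)\bigr).
\end{equation}

The matrices $\sS$ and $\operatorname{diag}(e^{-u_i/z})R^{-1}$ solve the same differential equation in $\tau$. Each order in $\epsilon$ involves finitely many derivatives, so we may replace the first by the second in $\sS_{\tau'}^{-1}\mathsf M(\sS f)$. This gives
\[
 \bigl(\rho\,(\sS^X_{\sigma'})^{-1}\Phi(f)\bigr)_i
 =e^{\ell(u_i)/z}\,\mathsf M\bigl(e^{-u_i/z}(R^{-1}f)_i\bigr).
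\]
Let $\mathbf 1_i$ be the formal step function at $u_i$, and put $F_i=\partial_\lambda^k(\mathbf 1_iI_{i,b})$. For $f=z$ this means $F_i=\mathbf 1_ia_i$. Then
\[
 e^{-u_i/z}(R^{-1}f)_i=z^{-1}\int e^{-\lambda/z}F_i\,d\lambda.
\]
Since $F_i$ is homogeneous of weight $\deg b-1-k$ in $(\tau,\lambda)$, the operator $\mathsf M$ acts under the integral by
\[
 \mathsf m(\lambda\partial_\lambda+1)\,e^{-\lambda/z}=(1+\epsilon\lambda)^{-1-1/(\epsilon z)}.
\]
We obtain
\begin{equation}\label{eq:components}
 \bigl(\rho\,(\sS^X_{\sigma'})^{-1}\Phi(f)\bigr)_i=z^{-1}\int e^{-(\ell-\ell(u_i))/z}F_i\,d\ell.
\end{equation}
From now on we suppress $\epsilon$.

\emph{Translation and legs.}
Counting powers of $z$ in \eqref{eq:factor} gives
\[
 \Phi(z)=z-\sigma+O(z^{-1}),\qquad
 \Phi(bz^{-k})=p_{-1}(\nabla^kb)+O(z^{-1})\quad(k\ge0).
\]
By \eqref{eq:components}, $(\sS^X_{\sigma'})^{-1}\Phi(z)$ lies in $zH[[z]]$. It therefore equals $z$. Hence $\sigma'=\sigma$ and $z\rho(z)1=(\widehat a_i(z))_i$, which is the translation in \eqref{eq:vertex}. In the same way, $\rho(z)p_{-1}(b)=(\widehat I_{i,b}(z))_i$ for $b\in H^{\le1}$. These are the legs.

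\emph{Edges.}
Let $f=\sum_{k\ge1}b_kz^{-k}$ and $G_f(\lambda)=\sum_k\nabla^kb_k$. Then $F_i=\mathbf 1_i\,\eta(I_i,G_f)+s_i$, where $s_i$ is a distribution supported at $u_i$. Every collection $(s_i)$ occurs. We claim that
\begin{equation}\label{eq:cauchy}
 G_f(\lambda)=\sum_j\int\frac{\mu I_j(\lambda')}{\lambda-\lambda'}\,s_j(\lambda')\,d\lambda'.
\end{equation}
This is immediate for $f=b/z$. Dividing $f$ by $z$ differentiates $s_i$ and adds a point mass at $u_i$. By \eqref{eq:ode} and \eqref{eq:cauchy}, the size of this mass is $\eta(I_i,G_f)(u_i)=\sum_j\int\eta(\eh_i,I_j')s_j\,d\lambda'$. The claim follows by induction from
\[
 (\nabla+\partial_{\lambda'})\frac{\mu I_j(\lambda')}{\lambda-\lambda'}=\mu(\lambda-U)^{-1}I_j'(\lambda').
\]

The element $f-\pi_{L_\infty}G_f(\lambda_0)$ has $\Phi=O(z^{-1})$. Its image \eqref{eq:components} thus lies in $\rho\cdot z^{-1}H[z^{-1}]$. Its singular part is $(s_i)$, and by \eqref{eq:cauchy} its regular part is
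\[
 -\sum_j\int K^{L_\infty}_{ij}(\lambda,\lambda')\,s_j(\lambda')\,d\ell(\lambda').
\]
On the other hand, $\rho\cdot z^{-1}H[z^{-1}]$ is the graph of minus the edge bivector $(1-\rho(z)\rho(w)^T)/(z+w)$. This bivector is therefore $\widehat K^{L_\infty}(z,w)$.
\end{proof}

\section{The mirror pencil and its recursion}\label{sec:bmodel}

\subsection{Landau--Ginzburg models}
Let $Y$ be a smooth rational projective surface, and let $D=\sum_jD_j$ be an anticanonical cycle of rational curves with affine complement $Y^\circ$. Let $\Omega$ be a two-form with divisor $-D$. After blowing up nodes of $D$, the pair has a \emph{toric model} \cite[Proposition~1.3]{GHK}. This means that $Y$ is the blowup of a toric surface at smooth points of its boundary, with exceptional curves $Z_k$. It gives an open torus $(\C^*)^2_{w_1,w_2}\subset Y^\circ$.

\begin{definition}\label{def:lg}
A \emph{Landau--Ginzburg model} is a regular function $W$ on $Y^\circ$ with nondegenerate critical points, subject to two conditions. First, $W$ has a pole of order $m_j>0$ along every $D_j$. Second, the closure of $W=0$ meets $D$ transversally, away from the nodes of $D$ and from the $Z_k$.
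\end{definition}

Let $C_\lambda\subset Y$ be the closure of $W=\lambda$. These curves meet $D$ at fixed base points. They are smooth except for nodes at the critical points. The form $\omega=\Omega/dW$ is a section of their dualizing sheaves.

We describe the limit $\lambda\to\infty$ in local coordinates $(\xi,\zeta)$ on $Y$. Make the base change $\lambda=-s^{-M}$, with $M$ sufficiently divisible, and normalize.
\begin{itemize}
\item At a general point of $D$, we have $W=\xi^{-m}$. Each sheet of the family is smooth, with coordinate $\zeta$.
\item At a base point, $W=\zeta\xi^{-m}$. The family is smooth, with coordinate $\xi s^{-M/m}$.
\item At a node of $D$, $W=\xi^{-m}\zeta^{-m'}$. There are $d=\gcd(m,m')$ necks. Each has the form $vv'=\mathrm{const}\cdot\lambda^{-d/(mm')}$, with $\xi=v^{m'/d}$ and $\zeta=v'^{\,m/d}$.
\end{itemize}
Thus the limit $C_\infty$ is a nodal curve covering $D$. In these charts $\lambda\omega$ extends to a section of the dualizing sheaf, and it vanishes at most at the base points.

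\subsection{The recursion}
For a general irrational $\mathsf c\in\C$, put $x=\log w_1+\mathsf c\log w_2$. Let $y$ be the multiple of $\log w_2$ with $\Omega=dy\wedge dx$. Near $Z_k$, the form $dx$ is a nonzero multiple of $d\log\xi$ for a local equation $\xi$ of $Z_k$. The level sets of $x$ therefore extend to a nonsingular foliation of $Y^\circ$. No component of a curve $C_\lambda$ is a leaf.

The \emph{ramification points} of $C_\lambda$ are its tangencies with the foliation. For general $\lambda$ they are simple zeros of $dx$. Given a fundamental bidifferential $B$, the recursion \cite{EO} with kernel
\[
 \frac{\tfrac12\int_{\bar p}^pB(p_1,\cdot)}{(y(p)-y(\bar p))\,dx(p)}
\]
defines the forms $\omega_{g,n}$. Here $p\mapsto\bar p$ is the local involution. Near a ramification point we may replace $(x,y)$ by any Darboux coordinates with $x$ constant on the leaves, as in \cite{KS}. This changes $y\,dx$ by a form invariant under the involution.

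For holomorphic germs $f_j$ at the ramification points, put
\[
 \langle f_1,\ldots,f_n\rangle_g=\sum\Res_{p_1}\cdots\Res_{p_n}f_1(p_1)\cdots f_n(p_n)\,\omega_{g,n}.
\]
Germs invariant under the involution pair to zero. We use three known properties of the recursion on a local spectral curve.
\begin{enumerate}
\item[(T1)] Add $d_1d_2K$ to $B$, with $K$ holomorphic and symmetric. The new correlators are sums over stable graphs, with the old correlators at the vertices and $K$ on the edges \cite{EMO,DOSS,ABCO}.
\item[(T2)] Change $y$ slightly with $x$ and $B$ fixed, so that $y\,dx$ changes by $df$. The new correlators are $\sum_m\langle f_1,\ldots,f_n,f^{\otimes m}\rangle_g/m!$ \cite{EO,ABCO}.
\item[(T3)] Let $x$, $y$, and $B$ vary holomorphically on a disc. Suppose that $y$ is a coordinate and that $dx$ has no zeros near the boundary. Then the correlators extend holomorphically to the parameters at which zeros of $dx$ collide \cite{BE,BBCKS}.
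\end{enumerate}

\subsection{The mirror condition}
Let $\delta_i$ be the vanishing cycle of the $i$th critical point. For $\alpha,\alpha'\in H^1(C_\lambda;\C)$, put
\[
 \Pi_i(\alpha)=\frac1{2\pi\ii}\oint_{\delta_i}\alpha,\qquad
 \langle\alpha,\alpha'\rangle=\frac1{2\pi\ii}\int_{C_\lambda}\alpha\wedge\alpha'.
\]
For sections of Deligne's canonical extension, the Picard--Lefschetz formula reads
\begin{equation}\label{eq:res-b}
 \Res_{\lambda=u}\langle\alpha,\nabla\alpha'\rangle=\sum_i\Pi_i(\alpha)\Pi_i(\alpha').
\end{equation}
The sum runs over the nodes of $C_u$, and $\nabla$ is the Gauss--Manin connection. Since $Y$ is rational, the monodromy has no invariants, and the vanishing cycles span $H_1(C_\lambda;\C)$.

\begin{definition}\label{def:mirror}
Let $\tau\in H$ be semisimple. The model $W$ is a \emph{mirror} of $(S,\tau)$ if its critical points can be numbered so that their values are $u_1,\ldots,u_N$, and there is a flat isomorphism $H'\to H^1(C_\lambda;\C)$, $b\mapsto\theta_b$, with
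\begin{equation}\label{eq:mirror}
 \Pi_i(\theta_b)=-I_{i,b}(\lambda)\qquad\text{near }u_i
\end{equation}
for suitable orientations of the $\delta_i$.
\end{definition}

If $W$ is a mirror of $(S,\tau)$, then $sW$ is a mirror of $(S,\tau_s)$.

\begin{lemma}\label{lem:mirror}
Let $W$ be a mirror of $(S,\tau)$.
\begin{enumerate}
\item[(a)] The point $\tau$ lies in $H^{\le1}$, and $\theta_1$ is a constant multiple of $\omega$.
\item[(b)] The isomorphism $\theta$ is symplectic.
\item[(c)] The sections $\theta_b$ frame the canonical extension over $\C$, and the sections $(-\lambda)^{1-\deg b}\theta_b$ frame it at infinity. Those with $\deg b<1$ frame the bundle of sections of the dualizing sheaf.
\end{enumerate}
\end{lemma}
\begin{proof}
The residues of $\nabla$ are nilpotent, which gives the first assertion of (c).

For (a), write $\omega=\sum_{k\le e}\lambda^k\theta_{b_k}$ with $b_e\ne0$. The periods of $\omega$ are $O(\lambda^{-1}\log\lambda)$. For each homogeneous $v\in H'$, equation \eqref{eq:ode} has a solution $\lambda^{1-\deg v}(v+o(1))$. A component of $b_e$ of degree $d$ thus produces a period of order $\lambda^{e+d-1}$. Hence $e=d=0$, and $\omega$ is a multiple of $\theta_1$. Pairing \eqref{eq:ode} with $1$ shows that $\lambda\eta(1,I)-\eta(E,I)$ is constant. So $\eta(E,I)=O(\log\lambda)$ for all solutions. The same argument gives $E\in H^{\le1}$, that is, $\tau\in H^{\le1}$.

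For (b), compare \eqref{eq:res-a} with \eqref{eq:res-b}. The two flat forms agree when one argument lies in the image of the logarithm of a local monodromy. These images span, because the vanishing cycles do.

By (a), $U$ raises degree by at most one, and its part of degree one is $c_1\cup$. In the frame $(-\lambda)^{1-\deg b}b$, the connection therefore has a logarithmic pole at infinity with nilpotent residue. This is the second assertion of (c). After a semistable base change, the canonical extension is a sum of line bundles whose degrees are positive multiples of $1-\deg b$. The Hodge bundle is a nef subbundle of half the rank \cite{Fujita}. It is thus the sum of the positive summands.
\end{proof}

We normalize $\Omega$ by $\theta_1=-\omega$. If $\Omega=\varkappa\,d\log w_1\wedge d\log w_2$, this gives
\begin{equation}\label{eq:normalization}
 -\varkappa^2\sum_j\frac1{m_jm_{j+1}}=\int_Sc_1^2.
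\end{equation}
Indeed, by \eqref{eq:res-a} the right side is the limit of $\lambda^3\langle1,\nabla1\rangle$ at infinity. On each neck of $C_\infty$, the form $\lambda\omega$ has residue $\pm\varkappa/d$. The Picard--Lefschetz formula at infinity then gives the left side.

For a polarization $L$, let $B_L$ be the fundamental bidifferential of $C_{\lambda_0}$ whose cohomology class in each variable lies in $\theta(L)$. Using $B_L$, define
\[
 \cB^L_{g,n}(b_1,\ldots,b_n)=\Bigl\langle\int\theta_{b_1},\ldots,\int\theta_{b_n}\Bigr\rangle_g,\qquad b_j\in H^{<1}.
\]

\begin{lemma}\label{lem:change}
Under a change of polarization, $\cA^L$ and $\cB^L$ transform by the same sum over stable graphs, with an edge bivector in $\operatorname{Sym}^2H^{<1}$.
\end{lemma}
\begin{proof}
Write $L'=\{c+k(c):c\in L\}$ with $k:L\to H^{<1}$. Choose bases $c_\alpha$ of $L$ and $c^\alpha$ of $H^{<1}$ with $\langle c^\alpha,c_\beta\rangle=\delta_{\alpha\beta}$. Formula \eqref{eq:edge} gives
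\[
 K^{L'}_{ij}-K^L_{ij}=\sum_\alpha I_{i,k(c_\alpha)}\otimes I_{j,c^\alpha}.
\]
By Lemma~\ref{lem:mirror}(b) and the Riemann bilinear relations, the class of $B_L(\cdot,p)$ is $\sum_\alpha\theta_{c_\alpha}\,\theta_{c^\alpha}(p)$. Hence $B_{L'}-B_L=\sum_\alpha\theta_{k(c_\alpha)}\otimes\theta_{c^\alpha}$. Now apply (T1).
\end{proof}

\section{Conifold points and the all-genus comparison}\label{sec:comparison}
We compute the poles of $\cA$ and $\cB$ at a critical value. Each computation reduces to a vanishing statement for one rational curve. Let $\chi_{g,n}$ be the orbifold Euler characteristic of $\mathcal M_{g,n}$.

\subsection{Two model vertices}
\begin{lemma}\label{lem:models}
The following statements hold in the stable range.
\begin{enumerate}
\item[(a)] Consider the curve $x=\zeta+\zeta^{-1}$, $y=a/\zeta$, with $B=d\zeta\,d\zeta'/(\zeta-\zeta')^2$. For $k_j\in\Z$, the number
\[
 a^{2g-2+m+n}\bigl\langle(\log\zeta)^{\otimes m},\zeta^{k_1},\ldots,\zeta^{k_n}\bigr\rangle_g
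\]
is independent of $a$. It equals $\chi_{g,m}$ if $n=0$. It vanishes if $n>0$ and $\sum|k_j|<2(2g-2+m+n)$.
\item[(b)] For integers $k_j\ge0$, put
\[
 N_g(k_1,\ldots,k_n)=\int_{\M_{g,n}}\frac{c(\mathbb E^\vee)\exp\bigl(-\sum_{m\ge1}\kappa_m/m\bigr)}{\prod_j(1-k_j\psi_j)}.
\]
Then $N_g(0,\ldots,0)=\chi_{g,n}$, and $N_g(k)=0$ if $0<\sum k_j<2g-2+n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Euler characteristics are computed in \cite{Norbury} for (a) and in \cite{GLN} for (b).

Consider a rational spectral curve on which $y$ is an affine coordinate and $dx$ has no simple pole at finite $y$. By \cite[Proposition~3.1]{ABDKS}, the function $\omega_{g,n}/\prod_jdy_j$ is a universal polynomial in the quantities $1/x'(y_j)$, $x^{(k)}(y_j)$ for $k\ge1$, and $1/(y_i-y_j)$. Apply this to
\[
 x=y+a/y\quad(e=2),\qquad x=\log y+a/y\quad(e=1).
\]
In both cases $\omega_{g,n}$ is holomorphic at $a=0$ for fixed large distinct $y_j$. It also equals $a^{2-2g-n}$ times its value at $a=1$, evaluated at $y_j/a^{1/e}$. Its expansion at infinity in the forms $\prod_jd(y_j^{-k_j})$ therefore contains only terms with
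\begin{equation}\label{eq:order}
 \textstyle\sum_jk_j\ge e\,(2g-2+n).
\end{equation}

After rescaling, the first curve is that of (a), with $y=\sqrt a/\zeta$. Inserting $\log\zeta$ is differentiation in $a$ at fixed $x$ \cite{EO}. This preserves holomorphy at $a=0$, also for $\omega_{0,1}$ and $\omega_{0,2}$. So \eqref{eq:order} holds with $n$ replaced by $m+n$. The germs $\zeta^k$ and $-\zeta^{-k}$ have the same pairings. Moving the residues to $y=\infty$ proves (a).

At $a=1$ the second curve has $x=t-\log t$ with $t=1/y$. For this $x$, the recursion computes integrals of $c(\mathbb E^\vee)/\prod_j(1-k_j\psi_j)$ as nonzero multiples of the coefficients of $\prod_jd(e^{-k_jx_j})$ \cite{EMS}. The choice of $y$ enters only through the translation \cite{DOSS}. The ratio of $\int e^{-x/z}d(1/t)$ to $\int e^{-x/z}dt$ is $-1/(1-z)$, so our choice inserts $\exp(-\sum\kappa_m/m)$. Thus \eqref{eq:order} proves (b) when all $k_j$ are positive. The string and dilaton equations give
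\[
 N_g(k_1,\ldots,k_n,0)=\bigl(\textstyle\sum_jk_j+2-2g-n\bigr)N_g(k_1,\ldots,k_n),
\]
and the general case follows by induction on $n$.
\end{proof}

\subsection{The polar parts}
Let $W$ be a mirror of $(S,\tau)$, and let $u$ be a critical value. Near $\lambda_0=u$, take as $A$-cycles a basis of the span of the vanishing cycles of $C_u$, together with $A$-cycles on its normalization. Their annihilator is a polarization $L_u$, holomorphic at $\lambda_0=u$. The kernel $B_{L_u}$ converges away from the nodes \cite[Chapter~III]{Fay}.

\begin{proposition}\label{prop:gap}
As $\lambda_0\to u$, both $\cA^{L_u}_{g,n}(b_1,\ldots,b_n)$ and $\cB^{L_u}_{g,n}(b_1,\ldots,b_n)$ equal
\begin{equation}\label{eq:gap}
 \chi_{g,n}\sum_{i:\,u_i=u}a_i(\lambda_0)^{2-2g-n}\prod_{j=1}^n\bigl(-I_{i,b_j}(\lambda_0)\bigr)+O(1).
\end{equation}
\end{proposition}
\begin{proof}
We begin with $\cA$. The edges \eqref{eq:edge} are holomorphic in $\lambda_0$, so only vertices with $u_i=u$ can be unbounded. At such a vertex put $\varepsilon=u-\lambda_0$, and write
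\[
 a_i(\lambda)=c\,(\lambda-u)+f(\lambda),\qquad c=-a_i(\lambda_0)/\varepsilon.
\]
Then $c$ has a nonzero limit, and $f$ vanishes at $u$ and $\lambda_0$. The germ $(\lambda-\lambda_0)^k$ has transform $\varepsilon^k/(1-kz)$. If $f=0$, the vertex with insertions $(\lambda-\lambda_0)^{k_j}$ is therefore
\[
 (c\varepsilon)^{2-2g-n}\,\varepsilon^{\sum k_j}N_g(k_1,\ldots,k_n).
\]
By Lemma~\ref{lem:models}(b), it is bounded unless all $k_j$ are zero.

In general, $f$ contributes extra insertions of $-f$. We expand these and all other insertions in powers of $\lambda-\lambda_0$. Since $\widehat f=O(\varepsilon^2)$, only finitely many terms matter modulo $O(1)$. Since $f(\lambda_0)=0$, we obtain
\[
 \langle f_1,\ldots,f_n\rangle^i_g=\chi_{g,n}\,(-a_i(\lambda_0))^{2-2g-n}\prod_jf_j(\lambda_0)+O(1).
\]
Finally,
\[
 K^{L_u}_{ij}(\lambda_0,\lambda')=\eta\bigl(I_i(\lambda_0),(1-\pi_{L_u})\mu I_j(\lambda')\bigr)=0,
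\]
because $\delta_i$ annihilates $L_u$. Every graph with an edge is thus bounded. The graphs without edges give \eqref{eq:gap}.

We turn to $\cB$. Suppose first that both branches of each node are transverse to the foliation. In local Darboux coordinates, $x$ presents the $i$th neck as a double cover of a fixed disc. Write $x=x_0+\rho(\zeta+\zeta^{-1})$, so that $\delta_i$ is the positively oriented unit circle. The period $\Pi_i(y\,dx)$ vanishes at $u$ and has derivative $\Pi_i(\omega)=I_{i,1}$. It therefore equals $a_i(\lambda_0)$, which is comparable to $\rho^2$.

The neck is an annulus whose radii are comparable to $|\rho|^{\pm1}$. The coefficient of $\zeta^k$ in a bounded function on it is $O(\rho^{|k|})$. Call a Laurent series with this bound \emph{small}. Cauchy's estimates give three facts.
\begin{itemize}
\item The form $\theta_b$ is $\Pi_i(\theta_b)\,d\log\zeta$ plus the differential of a small series.
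\item The odd part of $y\,dx$ is that of the curve in Lemma~\ref{lem:models}(a), with $a=a_i(\lambda_0)$, plus $df$. Here $f$ is small, and is $O(\rho^3)$ near the unit circle.
\item On the union of the necks and of discs around the other ramification points, $B_{L_u}$ differs from the sum of the standard local kernels by $d_1d_2K$. Here $K$ is bounded in the disc variables and small in the neck variables. It has no logarithmic terms, because the $\delta_i$-periods of $B_{L_u}$ vanish.
\end{itemize}
Expand by (T1) and (T2). The disc vertices are bounded by (T3). At a neck, only finitely many terms matter modulo $O(1)$. By Lemma~\ref{lem:models}(a), each term containing a small series is bounded. There remain the one-vertex graphs in which every insertion is $\Pi_i(\theta_{b_j})\log\zeta$. By \eqref{eq:mirror}, they give \eqref{eq:gap}.

If a branch is tangent to the foliation, replace $x$ by $x+ty$ near that node. For $\lambda_0\ne u$, the correlators are holomorphic on a fixed small disc in $t$, by (T3). The estimate \eqref{eq:gap} holds uniformly on the boundary circle, and its polar term is independent of $t$. The maximum principle gives the estimate at $t=0$.
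\end{proof}

\subsection{The comparison}
\begin{theorem}\label{thm:main}
Let $W$ be a mirror of $(S,\tau)$. For every regular value $\lambda_0$, every polarization $L$, and all $n>0$ with $2g-2+n>0$,
\[
 \cA^L_{g,n}=\cB^L_{g,n}\quad\text{on }(H^{<1})^{\otimes n}.
\]
In particular, \eqref{eq:main} holds for $(\tau_s,sW)$ when $s$ is small.
\end{theorem}
\begin{proof}
We use induction on $3g-3+n$. Fix homogeneous $b_1,\ldots,b_n$, and let $\mathcal D(\lambda_0)$ be the difference of the two sides. In a stable graph with an edge, every vertex has a smaller value of $3g-3+n$. By Lemma~\ref{lem:change}, $\mathcal D$ is therefore independent of $L$.

Take $L=H^{>1}$. By (T1) and (T3), $\mathcal D$ is single-valued and holomorphic away from the critical values. Take $L=L_u$. By Proposition~\ref{prop:gap}, $\mathcal D$ is bounded near each critical value. So $\mathcal D$ is entire.

Near infinity take $L=L_\infty$, and replace each $b_j$ by $(-\lambda_0)^{1-\deg b_j}b_j$. By homogeneity and Proposition~\ref{prop:graph}, $\cA^{L_\infty}_{g,n}$ becomes a Gromov--Witten series evaluated at $\tau_s$, with $s=-1/\lambda_0$. All its terms have nonnegative weight, so it is bounded.

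By Lemma~\ref{lem:mirror}(c), the rescaled forms $\theta_{b_j}$ converge on $C_\infty$. By \eqref{eq:p-limit}, $L_\infty$ extends to a complement of the Hodge bundle in the canonical extension. So does the polarization defined by $A$-cycles adapted to $C_\infty$. The two kernels differ by a bounded combination of the rescaled forms. Hence $B_{L_\infty}$ converges away from the nodes.

The form $dx$ has nonzero residues on the necks, at the base points, and at the points on the curves $Z_k$. The ramification points stay away from all of these. Elsewhere $dx$ and $dy$ are a basis of $\Omega^1_Y(\log D)$, so their restrictions converge and have no common zero. By (T1) and (T3), the rescaled $\cB^{L_\infty}_{g,n}$ is bounded.

Since $n>0$ and $\deg b_j<1$, it follows that $\mathcal D\to0$ at infinity. Liouville's theorem gives $\mathcal D=0$. Proposition~\ref{prop:graph} now gives \eqref{eq:main}.
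\end{proof}

In particular, the right side of \eqref{eq:main} is independent of the toric model and of the framing $\mathsf c$.

\section{Periods and mirrors of quotient surfaces}\label{sec:examples}

\subsection{A criterion with one period}
The \emph{classical period} of $W$ is
\[
 \frac1{(2\pi\ii)^2}\oint_{|w_1|=|w_2|=1}\frac{d\log w_1\wedge d\log w_2}{\lambda-W}.
\]
Move the torus near a node of $D$ and take a residue. This shows that the classical period is a period of $\omega$.

\begin{proposition}\label{prop:period}
Let $\tau\in H^{\le1}$. Let $W$ be a Landau--Ginzburg model with exactly $\dim H$ critical points, all with distinct values. If its classical period equals $\varpi$, then $\tau$ is semisimple and $W$ is a mirror of $(S,\tau)$.
\end{proposition}
\begin{proof}
Consider a symplectic representation generated by transvections and without invariants. The transvection vectors span it. The connected components of their intersection graph give an orthogonal decomposition into pairwise non-isomorphic irreducible summands.

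Apply this to $H^1(C_\lambda)$. The projection to a summand preserves the Hodge filtration and its extensions. Let $\omega'$ be the projection of $\omega$. The function $\omega'/\omega$ is regular on $Y^\circ$. It is bounded near general points of $D$, since $\lambda\omega$ generates the dualizing sheaf of $C_\infty$ there. It is therefore constant. Since $\Pi_i(\omega)\ne0$ for every $i$, there is only one summand. Integration of $\omega$ thus identifies $H_1(C_\lambda;\C)$ with the span of the branches of $\varpi$.

It follows that $H_1(C_\lambda;\C)$ is a subquotient of the dual of $(H',\nabla)$. It has nontrivial monodromy at $\dim H$ points. Hence $U$ has distinct eigenvalues, equal to the critical values, and $\tau$ is semisimple.

The connection $(H',\nabla)$ has no invariants. A nonzero invariant section would be a polynomial. Its leading term shows that it is a multiple of $\lambda\cdot1+v$ with $v\in H'$. Flatness gives $\mu(\lambda-U)^{-1}(E+v)=0$. Then $E+v=c_1$ and $\mu Uc_1=0$, which contradicts $\eta(1,Uc_1)=\int_Sc_1^2>0$.

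The decomposition above therefore applies to $H'$. All the local monodromies act nontrivially on one summand, so it is the only summand. We obtain a flat isomorphism $\theta$, which we scale to be symplectic. By \eqref{eq:res-a} and \eqref{eq:res-b}, $\Pi_i(\theta_b)=\pm I_{i,b}$ at $u_i$. Both sides are holomorphic flat functionals, so they agree near $u_i$.
\end{proof}

The next lemma lets us pass through coalescing critical values.

\begin{lemma}\label{lem:deform}
Let $\tau(t)$ be a holomorphic family of semisimple points over a small ball, with canonical coordinates $u_i(t)$. Let $C_{t,\lambda}$ be a holomorphic family of curves with at worst nodes. Suppose that the nodes have local equations
\[
 \xi\xi'=\prod_{i\in J}(\lambda-u_i(t)),
\]
where the sets $J$ partition $\{1,\ldots,N\}$. For $i\in J$, let $\delta_i$ be the vanishing cycle of that node. If a symplectic flat isomorphism satisfying \eqref{eq:mirror} exists for one $t$, then it exists for all $t$.
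\end{lemma}
\begin{proof}
Both connections extend flatly in $t$. The symplectic forms, the vectors $I_i$, and the cycles $\delta_i$ are flat. Transport $\theta$ in $t$ at a fixed regular value of $\lambda$. It remains symplectic and still satisfies \eqref{eq:mirror}. By \eqref{eq:res-a} and \eqref{eq:res-b}, it commutes with every local monodromy.
\end{proof}

\subsection{Quotients by a rotation}
We use the toric mirror theorem in the following form \cite{Iritani,CCIT15,CCIT20}. Let $P$ be a lattice polygon with the origin in its interior. Near the large-radius limit, a holomorphic map sends Laurent polynomials $W$ with Newton polygon $P$ to points $\tau\in H^{\le1}(S_P)$. This map is a local isomorphism modulo the torus action, and it commutes with the automorphisms of $P$. The big quantum product converges near $\tau$. At $\tau$ it is the Jacobian ring of $W$ with its residue pairing, and the canonical coordinates are the critical values. The period $\varpi$ is the classical period of $W$.

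A general such $W$ satisfies the hypotheses of Proposition~\ref{prop:period}, and \eqref{eq:normalization} gives $\varkappa^2=-1$. By Lemma~\ref{lem:deform}, every such $W$ with nondegenerate critical points is a mirror of $(S_P,\tau)$.

\begin{theorem}\label{thm:quotient}
Suppose that $P$ is invariant under $\varrho\in SL_2(\Z)$ of order $r\in\{2,3\}$, and put $S=[S_P/\langle\varrho\rangle]$. A very general point $\tau$ of a nonempty open subset of $H^{\le1}(S)$ has a mirror $W$. It is a deformation of an invariant Laurent polynomial to a smoothing of $(\C^*)^2/\langle\varrho\rangle$, and $\varkappa^2=-1$. Consequently \eqref{eq:main} holds for $X=\operatorname{Tot}(K_S)$.
\end{theorem}
\begin{proof}
\emph{An invariant Morse function.}
Let $\mathcal W$ be the space of invariant Laurent polynomials whose exponents are vertices or interior points of $P$. We claim that a general $W_0\in\mathcal W$ has nondegenerate critical points. If $P$ is a triangle, the sum of the vertex monomials has this property.

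Otherwise $\mathcal W$ contains two functions which, up to an isogeny, form the quotient map by a reflection group. For $r=2$, take $w^m+w^{-m}$ for two independent vertices $m$. For $r=3$, take the two orbit sums of the six unit vectors of the hexagonal lattice. These vectors are interior to $P$ if some vertex has length greater than two. They are interior points or vertices in the few remaining cases.

Let $p$ be a critical point of a general $W_0$. Then $W_0$ is general among the members of $\mathcal W$ that are critical at $p$. Let $V_p$ be the kernel of the differential of the quotient map. Differentiating $dW_0(p)=0$ in the coefficients shows that the kernel of the Hessian lies in $V_p$. Some combination of the two functions is critical at $p$ and has Hessian nondegenerate on $V_p$. The same is then true of $W_0$, which proves the claim.

Choose such a $W_0$ near the large-radius limit. Its image $\tau_0$ is invariant, and its twisted coordinates of weight zero vanish. We regard $\tau_0$ as a point of $H(S)$. Each Taylor coefficient of the potential of $S$ at $\tau_0$ is then a finite sum.

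\emph{The quantum algebra of $S$.}
We have
\[
 H(S)=H(S_P)^\varrho\oplus H_1\oplus\cdots\oplus H_{r-1},
\]
where $H_k$ is spanned by the fixed points of $\varrho^k$. These points lie in the open torus and have age one. The product at $\tau_0$ is $\Z_r$-graded. Its untwisted part is the invariant quantum algebra of $S_P$, with the pairing divided by $r$. The idempotents of this part correspond to the orbits of critical points of $W_0$.

The group $F$ of $\varrho$-fixed torus elements acts on $S$. It acts trivially on the untwisted part, and by the regular representation on each $H_k$. Let $v\in H_1$ span a character line, and let $v'\in H_{r-1}$ span the dual line. The line $\C v$ is supported on one untwisted idempotent $e$. Since $\eta(v,v')\ne0$, the product $v\star v'$ is a nonzero multiple of $e$. Thus $v$ is invertible in the block of $e$. Distinct characters give distinct blocks, because $F$ acts trivially on the untwisted part.

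We show that $e$ corresponds to a fixed critical point. The argument is that for $G$-Frobenius algebras \cite{JKK}. A stable map $C\to S$ defines the cyclic cover $C\times_SS_P$. Choosing a lift of an untwisted marking gives a finite \'etale cover of the moduli space, on which any $\phi\in H(S_P)$ can be inserted. Let $\mathsf t(\phi)$ be the resulting three-point function of $v,v',\phi$ at $\tau_0$. With two lifted markings, the ratio of the lifts defines a map to the $r$-fold cyclic cover of $\M_{0,4}$. Its fibers over the $r$th roots of unity are linearly equivalent. The splitting axiom gives
\[
 \mathsf t(\phi\star\phi')=\mathsf t(\phi\star\varrho\phi').
\]
Hence $\mathsf t$ kills the idempotents of all non-fixed critical points, as required.

The dual torus has $|F|$ fixed points, and all of them are critical. Each therefore has the block $\C[v]/(v^r-1)$, which splits into $r$ idempotents of equal norm. So $\tau_0$ is semisimple. By \cite{Cotti}, a semisimple formal Frobenius manifold is convergent, so the potential of $S$ converges near $\tau_0$.

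\emph{Descent of the periods.}
Choose a smooth $\varrho$-invariant refinement of the normal fan of $P$. Let $(Y_0,D)$ be the quotient of the corresponding toric pair by $\varrho$. It is smooth along $D$ and has $|F|$ singular points of type $A_{r-1}$. By the equivariant Morse lemma, the pencil of $W_0$ has the form $\xi\xi'=(\lambda-u)^r$ at each of them.

The isomorphism $\theta$ for $S_P$ is equivariant, since \eqref{eq:mirror} determines it. Its invariant part is a symplectic flat isomorphism from $H'(S)=H'(S_P)^\varrho$ to the cohomology of the quotient curves. We check \eqref{eq:mirror}.

For a free orbit, the period vector of $S$ is the sum of the $r$ period vectors of $S_P$. The functions $I_{i,b}$ and the vanishing periods are both unchanged. For a fixed point, each of the $r$ period vectors of $S$ is that of $S_P$ plus a constant vector in $\bigoplus_kH_k$. The functions $I_{i,b}$ are divided by $r$. So are the vanishing periods, since the vanishing cycle covers its image $r$ times. Thus \eqref{eq:mirror} holds on $Y_0$.

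\emph{Smoothing.}
The logarithmic tangent bundle of a toric pair is trivial. Hence $H^1$ and $H^2$ of $T_{Y_0}(-\log D)$ vanish. The versal deformation of $(Y_0,D)$ is therefore the product of the versal deformations of its singular points. Also $H^1(Y_0,\OO(\sum m_jD_j))=0$, by toric vanishing. All invariant Laurent polynomials with exponents in $P$ thus extend to this deformation.

Pass to the Weyl covers of the local deformation spaces. We obtain a family $(Y_t,W_t)$ whose nodes have the form required in Lemma~\ref{lem:deform}. Its parameters are the invariant coefficients of $W$ and the differences of the $r$ critical values at each singular point.

For very general $t$, the function $W_t$ is a Landau--Ginzburg model. Only the position of the base points needs checking. They move with $W$ unless there is exactly one. If that point lay on some $Z_k$, then $\OO(C_\lambda-Z_k)$ would be trivial on $D$. For a very general pair this forces $C_\lambda\sim Z_k$ \cite{GHKmoduli}, which contradicts $C_\lambda^2>0$.

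Let $\tau(t)$ be the point near $\tau_0$ whose canonical coordinates are the critical values of $W_t$. By Lemma~\ref{lem:deform}, $W_t$ is a mirror of $(S,\tau(t))$ for very general $t$. By Lemma~\ref{lem:mirror}(a) and continuity, $\tau(t)\in H^{\le1}$ for all $t$. In the unsmoothed directions, $t\mapsto\tau(t)$ is the invariant part of the toric mirror map. The differences of canonical coordinates within the blocks give linear coordinates on $\bigoplus_kH_k$. Hence $t\mapsto\tau(t)$ is a local isomorphism onto $H^{\le1}$.

Both sides of \eqref{eq:normalization} are divided by $r$ on passing to the quotient, so $\varkappa^2=-1$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABK} M.~Aganagic, V.~Bouchard, and A.~Klemm, \emph{Topological strings and (almost) modular forms}, Comm.\ Math.\ Phys.\ \textbf{277} (2008).
\bibitem{ACC} M.~Akhtar, T.~Coates, A.~Corti, L.~Heuberger, A.~Kasprzyk, A.~Oneto, A.~Petracci, T.~Prince, and K.~Tveiten, \emph{Mirror symmetry and the classification of orbifold del Pezzo surfaces}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{144} (2016).
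\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin, \emph{Log topological recursion through the prism of $x-y$ swap}, arXiv:2312.16950.
\bibitem{ABCO} J.~E.~Andersen, G.~Borot, L.~Chekhov, and N.~Orantin, \emph{The ABCD of topological recursion}, Adv.\ Math.\ \textbf{439} (2024).
\bibitem{BBCKS} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, R.~Kramer, and S.~Shadrin, \emph{Taking limits in topological recursion}, arXiv:2309.01654.
\bibitem{BE} V.~Bouchard and B.~Eynard, \emph{Think globally, compute locally}, J.\ High Energy Phys.\ 02 (2013).
\bibitem{BKMP} V.~Bouchard, A.~Klemm, M.~Mari\~no, and S.~Pasquetti, \emph{Remodeling the B-model}, Comm.\ Math.\ Phys.\ \textbf{287} (2009).
\bibitem{Brini} A.~Brini, \emph{Conifold gap and all-genus mirror symmetry for local $\PP^2$}, preprint (2025).
\bibitem{BM} A.~Brini and J.~Ma, \emph{Integral and higher-genus quantum McKay correspondence in type D}, arXiv:2610.22359.
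\bibitem{CCFZ} J.~Chen, L.~Chen, B.~Fang, and Z.~Zong, \emph{Conifold factorization in topological recursion and Gromov--Witten theory}, arXiv:2610.01557.
\bibitem{CCIT09} T.~Coates, A.~Corti, H.~Iritani, and H.-H.~Tseng, \emph{Computing genus-zero twisted Gromov--Witten invariants}, Duke Math.\ J.\ \textbf{147} (2009).
\bibitem{CCIT15} \bysame, \emph{A mirror theorem for toric stacks}, Compos.\ Math.\ \textbf{151} (2015).
\bibitem{CCIT20} \bysame, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J.\ Differential Geom.\ \textbf{114} (2020).
\bibitem{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann.\ of Math.\ \textbf{165} (2007).
\bibitem{CI} T.~Coates and H.~Iritani, \emph{Gromov--Witten invariants of local $\PP^2$ and modular forms}, Kyoto J.\ Math.\ \textbf{61} (2021).
\bibitem{XY} \emph{The conifold gap from the $x$-$y$ swap: local recursion, the formal quintic, and toric mirrors}, arXiv:2612.09808.
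\bibitem{Cotti} G.~Cotti, \emph{Degenerate Riemann--Hilbert--Birkhoff problems, semisimplicity, and convergence of WDVV-potentials}, Lett.\ Math.\ Phys.\ \textbf{111} (2021).
\bibitem{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, and L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm.\ Math.\ Phys.\ \textbf{328} (2014).
\bibitem{EMO} B.~Eynard, M.~Mari\~no, and N.~Orantin, \emph{Holomorphic anomaly and matrix models}, J.\ High Energy Phys.\ 06 (2007).
\bibitem{EMS} B.~Eynard, M.~Mulase, and B.~Safnuk, \emph{The Laplace transform of the cut-and-join equation and the Bouchard--Mari\~no conjecture on Hurwitz numbers}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{47} (2011).
\bibitem{EO} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun.\ Number Theory Phys.\ \textbf{1} (2007).
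\bibitem{EOBKMP} \bysame, \emph{Computation of open Gromov--Witten invariants for toric Calabi--Yau 3-folds by topological recursion, a proof of the BKMP conjecture}, Comm.\ Math.\ Phys.\ \textbf{337} (2015).
\bibitem{FCCZ} B.~Fang, J.~Chen, L.~Chen, and Z.~Zong, \emph{Conifold gap theorem for topological recursion}, arXiv:2608.11960.
\bibitem{FL} B.~Fang and Z.~Lan, \emph{All-genus mirror symmetry for the type-$D$ minimal resolution Calabi--Yau threefold}, arXiv:2611.11300.
\bibitem{FLM} B.~Fang, Z.~Lan, and J.~Ma, \emph{Involution-equivariant topological recursion and mirror symmetry for the affine binary dihedral Calabi--Yau threefold}, arXiv:2607.07355.
\bibitem{FLZ} B.~Fang, C.-C.~M.~Liu, and Z.~Zong, \emph{On the remodeling conjecture for toric Calabi--Yau 3-orbifolds}, J.\ Amer.\ Math.\ Soc.\ \textbf{33} (2020).
\bibitem{Fay} J.~Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math.\ \textbf{352}, Springer, 1973.
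\bibitem{Fujita} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J.\ Math.\ Soc.\ Japan \textbf{30} (1978).
\bibitem{GLN} A.~Giacchetto, D.~Lewa\'nski, and P.~Norbury, \emph{An intersection-theoretic proof of the Harer--Zagier formula}, Algebr.\ Geom.\ \textbf{10} (2023).
\bibitem{Givental} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc.\ Math.\ J.\ \textbf{1} (2001).
\bibitem{GHK} M.~Gross, P.~Hacking, and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{122} (2015).
\bibitem{GHKmoduli} \bysame, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos.\ Math.\ \textbf{151} (2015).
\bibitem{Guzzetti} D.~Guzzetti, \emph{Isomonodromic Laplace transform with coalescing eigenvalues and confluence of Fuchsian singularities}, Lett.\ Math.\ Phys.\ \textbf{111} (2021).
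\bibitem{HKR} B.~Haghighat, A.~Klemm, and M.~Rauch, \emph{Integrability of the holomorphic anomaly equations}, J.\ High Energy Phys.\ 10 (2008).
\bibitem{Iritani} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv.\ Math.\ \textbf{222} (2009).
\bibitem{IMM} H.~Iritani, E.~Mann, and T.~Mignon, \emph{Quantum Serre theorem as a duality between quantum $D$-modules}, Int.\ Math.\ Res.\ Not.\ (2016).
\bibitem{JKK} T.~Jarvis, R.~Kaufmann, and T.~Kimura, \emph{Pointed admissible $G$-covers and $G$-equivariant cohomological field theories}, Compos.\ Math.\ \textbf{141} (2005).
\bibitem{Johnston} S.~Johnston, \emph{Quantum periods, toric degenerations and intrinsic mirror symmetry}, arXiv:2501.01408.
\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, Proc.\ Sympos.\ Pure Math.\ \textbf{100} (2018).
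\bibitem{Mandel} T.~Mandel, \emph{Fano mirror periods from the Frobenius structure conjecture}, arXiv:1903.12014.
\bibitem{Milanov} T.~Milanov, \emph{The Eynard--Orantin recursion for the total ancestor potential}, Duke Math.\ J.\ \textbf{163} (2014).
\bibitem{Norbury} P.~Norbury, \emph{String and dilaton equations for counting lattice points in the moduli space of curves}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{365} (2013).
\bibitem{OP} A.~Oneto and A.~Petracci, \emph{On the quantum periods of del Pezzo surfaces with $\frac13(1,1)$ singularities}, Adv.\ Geom.\ \textbf{18} (2018).
\bibitem{Sakai} K.~Sakai, \emph{Topological string amplitudes for the local half K3 surface}, arXiv:1111.3967.
\bibitem{Teleman} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent.\ Math.\ \textbf{188} (2012).
\bibitem{Tseng} H.-H.~Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom.\ Topol.\ \textbf{14} (2010).
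\end{thebibliography}
\end{document}
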